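\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{defn}{Definition}[section]

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\AGaL}{{\rm A\Gamma L}(n,\F_q)}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\aff}{\text{\rm-affinity}}
\newcommand{\coaff}{\text{\rm-coaffinity}}
\newcommand{\spec}{\text{\rm-spectrum}}

\begin{document}

\title[Threshold for the Affinity of a Permutation]
{The Threshold for the Affinity of a Permutation of a Finite Vector Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $k$-affinity of a permutation $f$ of $\F_q^n$ counts the $k$-flats whose images under $f$ are flats. Clark, Hou and Mihailovs conjectured that its second largest value is attained by a transposition. We prove this for all $k$, $n$ and $q$, and we find all extremal permutations: unless $q=2$ and $k=n-1$, they are transpositions composed with semi-affine mappings. We then consider the rest of the spectrum. Suppose that $q^k>2$ and that $f$ differs from the nearest semi-affine permutation at $d\ge1$ points. Up to an absolute constant factor, the proportion of $k$-flats destroyed by $f$ is $\min(1,dq^{k-n})$. For $n\ge3$, the proportion preserved is $O(q^{n-k}/d+q^{k-n})$.
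\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $V=\F_q^n$, $n\ge2$. A mapping $V\to V$ is \emph{semi-affine} if it has the form $x\mapsto g(x)+b$, where $g$ is additive and $g(\lambda x)=\sigma(\lambda)g(x)$ for some automorphism $\sigma$ of $\F_q$. The semi-affine permutations form a subgroup $\AGaL$ of the group $\Per(V)$ of all permutations of $V$. By the fundamental theorem of affine geometry \cite{ST}, for $q\ge3$ this subgroup consists exactly of the permutations that send lines to lines. For $q=2$, planes take the place of lines. This paper asks how many flats a permutation outside $\AGaL$ can preserve.

A \emph{$k$-flat} is a coset of a $k$-dimensional subspace. We write $\qb nk$ for the $q$-binomial coefficient and put $[m]=(q^m-1)/(q-1)$. Thus $V$ has $q^{n-k}\qb nk$ flats of dimension $k$, of which $\qb nk$ pass through a given point.

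\begin{defn}
Let $f\in\Per(V)$. A flat $X$ is \emph{good} if $f(X)$ is a flat, and \emph{bad} otherwise. As in \cite{CHM}, the numbers of good and bad $k$-flats are called $k\aff(f)$ and $k\coaff(f)$, and $k\spec(n,q)=\{k\aff(f):f\in\Per(V)\}$. The proportion of $k$-flats that are good is denoted by $\delta_k(f)$.
\end{defn}

\begin{defn}
Two permutations $f$ and $f'$ are \emph{equivalent} if $f'=g\circ f\circ h$ with $g,h\in\AGaL$. We put
\[
d(f)=\min_{g\in\AGaL}|\{x\in V:f(x)\ne g(x)\}|.
\]
\end{defn}

Equivalent permutations have the same affinities and the same value of $d$. Every $k$-flat is good when $k=0$, $k=n$ or $q^k=2$, so the range of interest is $1\le k\le n-1$, $q^k>2$.

Clark, Hou and Mihailovs \cite{CHM} studied both ends of $k\spec(n,q)$. At the lower end they showed that $0$ occurs throughout this range, except possibly when $q=k=2$ and $n$ is even. The exception is the existence problem for APN permutations in even dimension; for later work in this direction see \cite{BDMW,Kol,LMPPRS}. At the upper end they proposed the \emph{Threshold Conjecture} \cite[Conjecture 6.2]{CHM}: a nonzero $k$-coaffinity is at least $2q^k\qb{n-1}k$, the $k$-coaffinity of a transposition. They proved it for $k=1$, for $q=k=2$, and for $q=2$, $k=n-1$. They also asked whether the extremal permutations for $k=1$, $n=2$, $q>3$ are all equivalent to transpositions. We are not aware of any further case having been settled. Here we prove the whole conjecture and determine all cases of equality, which answers their question in the affirmative.

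It is then natural to ask whether every permutation of large affinity is close to a semi-affine one. The nearest result known to us is the probabilistic fundamental theorem of projective geometry of Koll\'ar, Lieblich, Olsson and Sawin \cite[Theorem 2.3.1]{KLOS}. It concerns injections of finite projective spaces of dimension greater than $3$ that preserve a proportion of the lines close to $1$. In the affine setting we treat all $k$, $n$ and $q$, and we allow the proportion of good flats to be small. We show that $1-\delta_k(f)$ has order of magnitude $\min(1,q^{k-n}d(f))$, an estimate of the same shape as those for optimal testing of Reed--Muller codes \cite{BKSSZ,KM}. For $n\ge3$ we also show that $d(f)=O(q^{n-k}/\delta_k(f))$ as soon as $\delta_k(f)$ exceeds a constant multiple of $q^{-\min(k,n-k)}$. There are permutations with $\delta_k(f)\ge\frac12q^{-\min(k,n-k)}$ that are far from $\AGaL$.

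The main theorem is stated in Section 2, along with two lemmas on hyperplanes. The conjecture is proved for $k=n-1$ in Section 3 and for $k\le n-2$ in Section 4. Section 5 completes the description of the extremal permutations. Section 6 compares $\delta_k(f)$ with $d(f)$; it depends on a theorem whose proof occupies Section 7.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Threshold Theorem for $k$-Affinity}

\begin{thm}\label{T:main}
Let $1\le k\le n-1$, $q^k>2$ and $f\in\Per(V)\setminus\AGaL$.
\begin{enumerate}
\item[(i)] We have
\begin{equation}\label{E:main}
k\coaff(f)\ge 2q^k\qb{n-1}k.
\end{equation}
\item[(ii)] If $q\ge3$ or $k\le n-2$, then \eqref{E:main} is an equality precisely when $f$ is equivalent to a transposition.
\item[(iii)] If $q=2$ and $k=n-1$, then \eqref{E:main} is an equality precisely when $f$ is equivalent to $(t,y)\mapsto(t+\gamma(y),y)$ for some non-affine function $\gamma:\F_2^{n-1}\to\F_2$.
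\end{enumerate}
\end{thm}

The proof is given in Sections 3 -- 5. The following facts will be used without comment.
\begin{itemize}
\item A nonempty intersection of good flats is good.
\item An $m$-flat is spanned by any set of more than $q^{m-1}$ of its points.
\item Disjoint hyperplanes of an affine space are parallel.
\item If $X$ is a good $m$-flat, then affine coordinates on $X$ and $f(X)$ turn $f|_X$ into a permutation of $\F_q^m$.
\end{itemize}

If $q^k>2$, then $q^k-1>q^{k-1}$, so replacing one point of a $k$-flat by an outside point never gives a flat. Hence the bad $k$-flats of a transposition $(z\ z')$ are those containing exactly one of $z,z'$. As computed in \cite[Lemma 6.1]{CHM}, their number is $2\qb nk-2\qb{n-1}{k-1}=2q^k\qb{n-1}k$.

We say that a hyperplane $H$ is \emph{attached} to a set $\mathcal C$ of other hyperplanes if $H$ meets two members of $\mathcal C$ in distinct flats of codimension $2$.

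\begin{lem}\label{L:order}
Let $\mathcal G$ be a set of at least $\max(3q,7)$ hyperplanes of $\F_q^m$, $m\ge2$. Then the members of $\mathcal G$ can be listed as $H_1,H_2,\dots$ so that $H_1$ and $H_2$ are not parallel and $H_i$ is attached to $\{H_1,\dots,H_{i-1}\}$ for all $i\ge3$.
\end{lem}

\begin{proof}
Choose nonparallel $H_1,H_2\in\mathcal G$. Any other hyperplane not attached to $\{H_1,H_2\}$ is parallel to one of them or contains $H_1\cap H_2$, and there are $3(q-1)$ such hyperplanes. Since $|\mathcal G|-2>3(q-1)$, we can choose $H_3$.

The hyperplanes $H_1,H_2,H_3$ are pairwise nonparallel and have no common $(m-2)$-flat. So any other hyperplane not attached to $\{H_1,H_2,H_3\}$ is parallel to one of the three and contains the intersection of the other two. There are at most three of these. Hence the list can be continued until it has at least $|\mathcal G|-3\ge2q$ members.

Finally, if $H$ is not attached to $\mathcal C$, then each member of $\mathcal C$ is parallel to $H$ or passes through one fixed $(m-2)$-flat of $H$, so $|\mathcal C|\le(q-1)+q$. Thus all remaining members of $\mathcal G$ can be appended.
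\end{proof}

\begin{lem}\label{L:bad}
Let $f\in\Per(V)$ and let $X$ be an $m$-flat.
\begin{enumerate}
\item[(i)] If $m\ge2$ and $X$ has at least $\max(3q,7)$ good hyperplanes, then the images of all good hyperplanes of $X$ lie in one $m$-flat.
\item[(ii)] If $X$ is bad, $k\le m$ and $q^k>2$, then $X$ contains at least $\qb mk$ bad $k$-flats.
\end{enumerate}
\end{lem}

\begin{proof}
(i) List the good hyperplanes of $X$ as in Lemma~\ref{L:order}. The $(m-1)$-flats $f(H_1)$ and $f(H_2)$ have $q^{m-2}$ common points, so they span an $m$-flat $W$. If $f(H_1),\dots,f(H_{i-1})$ lie in $W$, then so do more than $q^{m-2}$ points of $f(H_i)$, and therefore $f(H_i)\subset W$.

(ii) We use induction on $m$, the case $m=k$ being trivial. Let $m>k$, so that $m\ge2$, and $m\ge3$ if $q=2$. Suppose that fewer than $[m]$ hyperplanes of $X$ are bad. Then the good ones cover $X$, and their number is at least $q[m]-[m]+1=q^m\ge\max(3q,7)$. By (i), $f(X)$ is a flat, a contradiction. So $X$ has at least $[m]$ bad hyperplanes. Each $k$-flat of $X$ lies in $[m-k]$ hyperplanes of $X$, and hence the number of bad $k$-flats in $X$ is at least $[m]\qb{m-1}k/[m-k]=\qb mk$.
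\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Threshold Conjecture for $k=n-1$}

A \emph{direction} is a $1$-dimensional subspace $s$ of $V$. A flat is \emph{parallel to $s$} if it is a union of cosets of $s$.

Suppose that $\Pi$ is a good plane and $L\subset\Pi$ is a bad line. There are $[n-1]-[n-2]=q^{n-2}$ hyperplanes $H$ with $H\cap\Pi=L$, and all of them are bad. Therefore
\begin{equation}\label{E:plane}
(n-1)\coaff(f)\ge q^{n-2}\cdot\bigl(1\coaff(f|_\Pi)\bigr).
\end{equation}

\begin{lem}\label{L:diag}
Let $\phi,\psi\in\Per(\F_q)$. If $h(x,y)=(\phi(x),\psi(y))$ is not semi-affine, then $1\coaff(h)>2q$.
\end{lem}

\begin{proof}
Every permutation of $\F_2$ or $\F_3$ is affine, so $q\ge4$. Let $A={\rm AGL}(1,\F_q)$, a group of order $q(q-1)$. The graph of $a\in A$ is a line, and $h$ maps it onto the graph of $\psi a\phi^{-1}$. This line is good if and only if $a$ belongs to $G=A\cap\psi^{-1}A\phi$. All lines parallel to the axes are good, so $G\ne A$ by the fundamental theorem.

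If $G=\emptyset$, there are $q(q-1)>2q$ bad lines. Otherwise $G$ is a left coset of $A_0=A\cap\phi^{-1}A\phi$, which is then a proper subgroup of $A$. This is impossible for $q=4$, where $A$ is the alternating group and hence is normal in $\Per(\F_4)$. For $q=5$, the group $A$ is the normalizer in $\Per(\F_5)$ of its unique subgroup of order $5$. If $5$ divided $|A_0|$, then $\phi$ would normalize that subgroup, giving $\phi\in A$ and $A_0=A$. So $|A_0|\le4$, and at least $16$ lines are bad. For $q\ge7$, at least $q(q-1)/2>2q$ lines are bad.
\end{proof}

\begin{thm}\label{T:hyp}
Let $f\in\Per(V)\setminus\AGaL$. Then
\[
(n-1)\coaff(f)\ge2q^{n-1}.
\]
In case of equality, there is a direction $e$ such that every hyperplane parallel to $e$ is good and every other parallel class of hyperplanes has exactly two bad members.
\end{thm}

\begin{proof}
Call a parallel class of hyperplanes good if all its members are good. If $q-1$ members of a class are good, their images are parallel hyperplanes, and the image of the last member is the remaining hyperplane parallel to them. So a class that is not good has at least two bad members.

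Assume that at most $2q^{n-1}$ hyperplanes are bad. Then at least $[n]-q^{n-1}=[n-1]$ classes are good. Each class consists of the level sets of a linear form, unique up to a scalar.

{\bf Case 1}. The forms of the good classes do not span the dual of $V$. Then they all vanish on some direction $e$. Exactly $[n-1]$ classes are parallel to $e$, so these are the good classes. Each of the other $q^{n-1}$ classes has at least two bad members, hence exactly two. This gives both assertions.

{\bf Case 2}. There are $n$ good classes with independent forms. A choice of one hyperplane from each class has exactly one common point. The same is true of the image classes, so their forms are independent too. Up to equivalence,
\[
f(x_1,\dots,x_n)=(\phi_1(x_1),\dots,\phi_n(x_n)),\qquad \phi_i\in\Per(\F_q).
\]
If all the maps $(x,y)\mapsto(\phi_1(x),\phi_i(y))$, $2\le i\le n$, were semi-affine, then all $\phi_i$ would be semi-affine with the same automorphism, and $f$ would be semi-affine. So $f$ fails to be semi-affine on some coordinate plane, and this plane is good. By Lemma~\ref{L:diag} and \eqref{E:plane}, more than $2q^{n-1}$ hyperplanes are bad. Thus this case does not occur.
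\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the Threshold Conjecture for $k\le n-2$}

\begin{thm}\label{T:ind}
Let $1\le k\le n-2$, $q^k>2$ and $f\in\Per(V)\setminus\AGaL$. Then \eqref{E:main} holds, and it is strict unless $f$ is equivalent to a transposition.
\end{thm}

\begin{proof}
Fix $k$ and use induction on $n$. We may assume \eqref{E:main} in dimension $n-1$; when $n-1=k+1$, this is Theorem~\ref{T:hyp}. We may also assume that $f$ is not equivalent to a transposition. Note that $n\ge3$, and that $k\ge2$ and $n\ge4$ if $q=2$.

Call a hyperplane \emph{tame} if $f$ is semi-affine on it. Let $S$ be the number of tame hyperplanes, $P$ the number of good hyperplanes that are not tame, and $N$ the number of bad hyperplanes. Then $S+P+N=q[n]$. Put
\[
w=\frac{2q^k\qb{n-2}k}{\qb{n-1}k}=2-\frac{2[k]}{[n-1]}.
\]
Since $k\le n-2$, we have $1<w<2$. Count the pairs consisting of a bad $k$-flat and a hyperplane containing it. Lemma~\ref{L:bad}(ii) and the induction hypothesis give
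\[
[n-k]\cdot k\coaff(f)\ge(N+wP)\qb{n-1}k.
\]
As $q^k[n-k]=[n]-[k]$, it is enough to prove that
\begin{equation}\label{E:goal}
N+wP=q[n]-S+(w-1)P>2[n]-2[k].
\end{equation}

We shall use the following normalization. Let $H_1,H_2$ be nonparallel tame hyperplanes. Their intersection contains a line, so $f|_{H_1}$ and $f|_{H_2}$ have the same field automorphism. Hence they extend to a common semi-affine mapping $g$ of $V$. It is bijective because its image contains two hyperplanes. Replacing $f$ by $g^{-1}\circ f$, we may assume that
\begin{equation}\label{E:norm}
f(x)=x\quad\text{for all }x\in H_1\cup H_2.
\end{equation}

{\bf Case 1}. $S<\max(3q,7)$. If $q\ge3$, then $(q-2)[n]\ge[3]\ge3q>S$, and \eqref{E:goal} follows. If $q=2$, then $S\le6\le2[k]$, and \eqref{E:goal} follows unless $S=6$ and $P=0$.

Suppose then that $q=2$, $S=6$ and $P=0$. Normalize as in \eqref{E:norm}, and let $Z$ be the $(n-2)$-flat $V\setminus(H_1\cup H_2)$. The hyperplane $V\setminus H_1$ is invariant under $f$, so it is good and hence tame. On this hyperplane $f$ is affine and fixes pointwise $H_2\setminus H_1$, which is a translate of $Z$. So $f$ acts on $Z$ as the translation by some vector $v$, and $v\ne0$ since $f$ is not the identity. Thus $f(x)\in\{x,x+v\}$ for all $x$, and all $2[n-1]\ge14$ hyperplanes parallel to $\langle v\rangle$ are good. This contradicts $S+P=6$.

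{\bf Case 2}. $S\ge\max(3q,7)$. List the tame hyperplanes as in Lemma~\ref{L:order} and normalize as in \eqref{E:norm}. A semi-affine mapping on $H_i$ that fixes two distinct $(n-2)$-flats pointwise is the identity, because $n-2\ge1$. By induction on $i$, every tame hyperplane is fixed pointwise. Hence the tame hyperplanes are exactly those disjoint from
\[
D=\{x\in V:f(x)\ne x\}.
\]
By our assumptions, $|D|\ge3$.

{\bf Case 2.1}. $q\ge3$. Counting the hyperplanes through at least one of three given points of $D$, we get
\[
N+wP\ge N+P\ge3[n]-3[n-1]=3q^{n-1}>2[n].
\]

{\bf Case 2.2}. $q=2$. The complement of a tame hyperplane is an invariant hyperplane containing $D$, so it is good but not tame. Hence $P\ge S$. Since three points span a plane, the same observation gives $S\le[n-2]$. Therefore
\[
N+wP\ge2[n]-(2-w)S=2[n]-2[k]\frac{S}{[n-1]}>2[n]-2[k].\qedhere
\]
\end{proof}

Theorems~\ref{T:hyp} and \ref{T:ind} prove Theorem~\ref{T:main}(i). In other words:

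\begin{cor}
The Threshold Conjecture is true for all $q$ and all $1\le k\le n-1$.
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{When $(n-1)\coaff(f)=2q^{n-1}$}

We begin with the plane. The next theorem is \cite[Theorem 8.2]{CHM} for $q=3$, and for $q>3$ it answers the question at the end of that paper.

\begin{thm}\label{T:planar}
Let $q\ge3$ and $f\in\Per(\F_q^2)$. If $1\coaff(f)=2q$, then $f$ is equivalent to a transposition.
\end{thm}

\begin{proof}
Let $r(x)$ be the number of bad lines through $x$. Call a line \emph{new} if it is not the image of a line. Exactly $r(x)$ new lines pass through $f(x)$.

Fix a bad line $L$. By Theorem~\ref{T:hyp}, its class contains exactly one other bad line $L'$. The remaining bad lines each meet $L$ once, so
\begin{equation}\label{E:r}
\sum_{x\in L}(r(x)-1)=2q-2.
\end{equation}
The $q-2\ge1$ good lines parallel to $L$ have parallel images. Hence $f(L\cup L')$ is the union of two parallel lines $M,M'$. Let $a=|f(L)\cap M|$ and $b=|f(L)\cap M'|$, with the notation chosen so that $a\ge b$. Then $a+b=q$ and $b\ge1$.

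Every line through two points of $f(L)$ is new. If $b\ge2$, each point of $f(L)\cap M$ therefore lies on at least $b+1$ new lines, and each point of $f(L)\cap M'$ on at least $a+1$. Then \eqref{E:r} gives $2q-2\ge2ab\ge2(a+b)=2q$, which is false. So $b=1$, and there are $z\in L$ and $z'\in L'$ with
\[
f^{-1}(M)=(L\setminus\{z\})\cup\{z'\},\qquad f^{-1}(M')=(L'\setminus\{z'\})\cup\{z\}.
\]
Neither set is a line. A line joining $z'$ to a point of $L\setminus\{z\}$ is bad, since otherwise its image would be $M$. Together with $L'$, these are all the lines through $z'$ that miss $z$. In the same way, all lines through $z$ that miss $z'$ are bad. We have now found all $2q$ bad lines.

Let $\tau=(z\ z')$. The lines that are good for $f$ are invariant under $\tau$, so they are good for $f\circ\tau$. In addition, $(f\circ\tau)(L)=M$. Thus $f\circ\tau$ has fewer than $2q$ bad lines, and it is semi-affine by Theorem~\ref{T:hyp}.
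\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} (ii), (iii)]
In view of Theorems~\ref{T:ind} and \ref{T:planar}, we may assume $k=n-1$ and $n\ge3$. Suppose that exactly $2q^{n-1}$ hyperplanes are bad, and let $e$ be as in Theorem~\ref{T:hyp}.

{\bf Case 1}. $q\ge3$. There is a bad line, and it lies in a plane $\Pi$ parallel to $e$. This plane is good, being an intersection of hyperplanes parallel to $e$. By Theorem~\ref{T:hyp} applied to $f|_\Pi$, it contains at least $2q$ bad lines. By \eqref{E:plane} it contains exactly $2q$, and every bad hyperplane meets $\Pi$ in one of them. Theorem~\ref{T:planar} now gives $z,z'\in\Pi$ such that every bad hyperplane contains exactly one of $z,z'$.

The line through $z$ and $z'$ is therefore an intersection of good hyperplanes. So is any line $L$ that misses both points. Indeed, given $p\notin L$, some hyperplane through $L$ misses $z$, $z'$ and $p$, because $[n-1]>3[n-2]$. Hence every bad line contains exactly one of $z,z'$, and $1\coaff(f)\le2q[n-1]$. By Theorem~\ref{T:ind} with $k=1$, $f$ is equivalent to a transposition.

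{\bf Case 2}. $q=2$. Choose coordinates $(t,y)\in\F_2\times\F_2^{n-1}$ in which $e$ is the $t$-axis. The $n-1$ classes given by the coordinates of $y$ are good. Their images have independent forms, since a choice of one hyperplane from each has exactly two common points. After an affine change of coordinates in the image, $f$ preserves $y$. Then $f(t,y)=(t+\gamma(y),y)$, and $\gamma$ is not affine.

Conversely, such a permutation leaves every hyperplane parallel to the $t$-axis invariant. So it has at most $2^n$ bad hyperplanes, and exactly $2^n$ by Theorem~\ref{T:hyp}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$k$-Affinity and the Distance to a Semi-affine Mapping}

\begin{thm}\label{T:stab}
There is an absolute constant $C$ with the following property. Let $1\le k\le n-1$, $q^k>2$ and $f\in\Per(V)\setminus\AGaL$, and put $\mu=q^{k-n}d(f)$.
\begin{enumerate}
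\item[(i)] We have $C^{-1}\min(1,\mu)\le1-\delta_k(f)\le\min(1,\mu)$.
\item[(ii)] If $n\ge3$, then $\delta_k(f)\le C(\mu^{-1}+q^{k-n})$.
\item[(iii)] If $n=2$, then $\delta_1(f)\le C(\mu^{-1}+q^{-1/3})$.
\end{enumerate}
\end{thm}

By (ii), if $n\ge3$ and $d(f)\ge q^n/4$, then $\delta_k(f)\le5Cq^{-\min(k,n-k)}$. The following example shows that this has the right order of magnitude for all $k$, $n$ and $q$.

\begin{exmp}
Let $n\ge3$ and $f(x)=(x_1+x_2x_3,x_2,\dots,x_n)$. In terms of the standard basis,
\[
f(x+e_2+e_3)-f(x+e_2)-f(x+e_3)+f(x)=e_1\quad\text{for all }x.
\]
The left side vanishes for a semi-affine mapping, so $d(f)\ge q^n/4$. A $k$-flat is good if it is parallel to $\langle e_1\rangle$, and also if $x_2$ is constant on it. Hence
\[
\delta_k(f)\ge\frac{\max([k],[n-k])}{[n]}\ge\frac12q^{-\min(k,n-k)}.
\]
\end{exmp}

We deduce Theorem~\ref{T:stab} from a coarser statement, which is proved in Section 7. Put $\ell=1$ if $q\ge3$ and $\ell=2$ if $q=2$.

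\begin{thm}\label{T:coarse}
There is an absolute constant $K\ge1$ such that $d(f)\le q^n/100$ whenever $f\in\Per(V)$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $n>\ell$ and $\delta_\ell(f)\ge1-1/K$;
\item[(b)] $n\ge3$ and $\delta_1(f)\ge K/q$;
\item[(c)] $n=2$ and $\delta_1(f)\ge Kq^{-1/3}$.
\end{enumerate}
\end{thm}

From now on, random objects are uniformly distributed. The \emph{density} of a set of points, directions or $j$-flats is its proportion among all objects of that kind. The first lemma is a standard expansion property of flats (cf.\ \cite{KM}); we include a proof.

\begin{lem}\label{L:var}
Let $0\le i,j\le n-1$ and let $\mathcal S$ be a set of $i$-flats of density $\beta>0$. For a random $j$-flat $X$, let $p(X)$ be the proportion of the $i$-flats incident with $X$ that belong to $\mathcal S$. Then $p(X)$ has mean $\beta$ and variance at most $q^{-|i-j|}\beta$. In particular,
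\[
\Pr[p(X)=0]\le\frac{q^{-|i-j|}}\beta,\qquad
\Pr\Bigl[p(X)\le\frac\beta2\Bigr]\le\frac{4q^{-|i-j|}}\beta.
\]
\end{lem}

\begin{proof}
The space of real functions on $m$-flats is the orthogonal sum of the constants, the space $\mathcal A_m$ of translation-invariant functions with sum $0$, and the space $\mathcal B_m$ of functions with sum $0$ on each parallel class. For $m\le n-2$ and an $(m+1)$-flat $X$, put $(T_m\phi)(X)=\sum_{Y\subset X}\phi(Y)$, where $Y$ runs over $m$-flats. Both $T_m$ and its transpose $T_m^*$ preserve constancy and translation invariance, so they respect these decompositions.

Let $m\ge1$. Two distinct $m$-flats lie in an $(m+1)$-flat if and only if they meet in an $(m-1)$-flat or are parallel. Therefore
\[
T_m^*T_m=T_{m-1}T_{m-1}^*+([n-m]-q[m])I+R_m,
\]
where $R_m$ sums over the other members of a parallel class. The operator $R_m$ equals $q^{n-m}-1$ on $\mathcal A_m$ and $-1$ on $\mathcal B_m$. Also $\mathcal A_0=0$, and $T_0^*T_0=q[n-1]$ on $\mathcal B_0$. By induction, the squared norm of $T_m$ is at most $q^2[m][n-m-1]$ on $\mathcal A_m$ and at most $q[m+1][n-m-1]$ on $\mathcal B_m$. Both numbers are at most $1/q$ times its squared norm $q[m+1][n-m]$ on the constants.

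Thus averaging from one dimension to an adjacent one multiplies the variance by at most $1/q$. Apply this $|i-j|$ times to the indicator function of $\mathcal S$, and use Chebyshev's inequality.
\end{proof}

\begin{lem}\label{L:desc}
Let $1\le j\le k\le n-1$ and $f\in\Per(V)$, and write $\delta_i=\delta_i(f)$. Then $1-\delta_j\le2(1-\delta_k)$. If $\delta_k\ge2q^{k-n}$, then also
\[
1-\delta_j\le\frac{4q^{j-k}}{\delta_k}\qquad\text{and}\qquad
\delta_j\ge\frac18\min(1,q^{k-j}\delta_k).
\]
\end{lem}

\begin{proof}
We may assume $j<k$. For a $j$-flat $Y$, let $p(Y)$ be the proportion of the $k$-flats through $Y$ that are good. If $Y$ is bad, the images of these good flats all contain a fixed $(j+1)$-flat, so
\[
p(Y)\le\frac{[k-j]}{[n-j]}\le q^{k-n}\le\frac12.
\]
This gives the first inequality. If $\delta_k\ge2q^{k-n}$, then $p(Y)\le\delta_k/2$ for every bad $Y$, and Lemma~\ref{L:var} gives the second. For the third, the same lemma and the Cauchy--Schwarz inequality give
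\[
\delta_k^2/4\le\bigl(\E[p(Y)1_{Y\text{ good}}]\bigr)^2\le\delta_j(\delta_k^2+q^{j-k}\delta_k).\qedhere
\]
\end{proof}

\begin{lem}\label{L:near}
In the setting of Theorem~\ref{T:stab}, we have $\mu-\mu^2\le1-\delta_k(f)\le\mu$. If $d(f)\le q^n/100$, then also
\[
1-\delta_k(f)\ge\frac1{16}\min(1,\mu)\qquad\text{and}\qquad
\delta_k(f)\le\frac2\mu+2q^{k-n}.
\]
\end{lem}

\begin{proof}
Up to equivalence, the set $D$ of points moved by $f$ has size $d(f)$. For a random $k$-flat $X$, put $Y=|X\cap D|$. Then $\E Y=\mu$ and
\[
\E[Y(Y-1)]=\mu(|D|-1)[k]/[n]\le\mu^2.
\]
The flat $X$ is good if $Y=0$ and bad if $Y=1$. Since $\Pr[Y=1]\ge\E Y-\E[Y(Y-1)]$, the first assertion follows.

Now let $\alpha=q^{-k}\mu$, the density of $D$, be at most $1/100$. Put $m=q^k-q^{k-1}$, so that $m\ge\max(2,q^k/2)$, and put $\pi=\Pr[Y\ge m]$. We have $\pi\le\mu^2/(m(m-1))\le8\alpha q^{-k}\mu$. As the variance of $Y$ is at most $\mu$, we also have $\pi\le\mu/(q^k/4)^2=16\alpha q^{-k}$. Since $q^k\ge3$, these bounds imply
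\[
\pi\le\tfrac1{16}\min(1,\mu)\qquad\text{and}\qquad\pi\le1/\mu.
\]
If $Y<m$, then $X$ is spanned by fixed points of $f$, so it is good only if $f(X)=X$. Let $Z$ count the points $x\in X$ with $f(x)\notin X$. Then $\E Z\ge(1-q^{k-n})\mu$ and $\E Z^2\le\E Y^2\le\mu+\mu^2$. Hence
\[
1-\delta_k(f)\ge\Pr[Z>0]-\pi\ge(1-q^{k-n})^2\frac\mu{1+\mu}-\pi.
\]
The first term on the right is at least $\frac18\min(1,\mu)$, and also at least $1-2q^{k-n}-1/\mu$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:stab}]
Take $C=256K^3$. By Lemma~\ref{L:near}, we may assume $d(f)>q^n/100$. Then none of the conditions of Theorem~\ref{T:coarse} holds. The failure of (c) gives (iii). The failure of (a), together with Lemma~\ref{L:desc}, gives $1-\delta_k(f)>1/(2K)$, and hence (i).

Suppose that $n\ge3$ and (ii) is false. Since $\mu\le q^k$, we have both $\delta_k(f)\ge Cq^{-k}$ and $\delta_k(f)\ge2q^{k-n}$. We apply Lemma~\ref{L:desc}. If $q\ge8K$, then $\delta_1(f)\ge\frac18\min(1,C/q)\ge K/q$, so (b) holds. If $q<8K$, then $1-\delta_\ell(f)\le4q^\ell/C\le1/K$, so (a) holds. Either way we have a contradiction.
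\end{proof}

\begin{cor}
If $q^k>2$ and $q^{n-k}>12C$, then the three largest members of $k\spec(n,q)$ are
\[
q^{n-k}\qb nk-i\,q^k\qb{n-1}k,\qquad i=0,2,3.
\]
The third is attained exactly by the permutations equivalent to a $3$-cycle.
\end{cor}

\begin{proof}
A $3$-cycle $f$ either leaves a $k$-flat invariant or replaces exactly one of its points. So its $k$-coaffinity is the number of pairs $(x,X)$ with $x\in X$ and $f(x)\notin X$, namely $3q^k\qb{n-1}k$. This is less than $3\qb nk$.

Conversely, let $0<k\coaff(f)\le3\qb nk$, so that $1-\delta_k(f)\le3q^{k-n}$. Theorem~\ref{T:stab}(i) gives $\mu<1/4$. Lemma~\ref{L:near} then gives $\frac34\mu<3q^{k-n}$, that is, $d(f)\le3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T:coarse}}

In this section $K$ is a sufficiently large absolute constant, and implied constants do not depend on $K$, $n$, $q$ or $f$. Conditions (b) and (c) both force $q\ge K$. Put
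\[
\Delta_u(x)=f(x+u)-f(x),
\]
so that $\Delta_{u+v}(x)=\Delta_v(x)+\Delta_u(x+v)$. Suppose that $x,x+u,y+u,y$ is a nondegenerate parallelogram whose four sides are good lines with coplanar images. Opposite sides have disjoint, hence parallel, images. So the image is again a parallelogram, and $\Delta_u(x)=\Delta_u(y)$.

Part (i) of the next lemma is the self-correction argument of Blum, Luby and Rubinfeld \cite{BLR}.

\begin{lem}\label{L:BLR}
Let $\eta=1/200$, let $x,y,u\in V$ be independent and random, and assume
\begin{equation}\label{E:t1}
\Pr[\Delta_u(x)\ne\Delta_u(y)]\le\eta.
\end{equation}
\begin{enumerate}
\item[(i)] There are an additive bijection $g$ of $V$ and a vector $b$ such that $f=g+b$ outside a set of density at most $1/100$.
\item[(ii)] The mapping $g+b$ is semi-affine if, in addition,
\begin{equation}\label{E:t2}
\Pr[\Delta_{\lambda u}(x)\notin\F_q\Delta_u(x)]\le\eta\quad\text{for every }\lambda\in\F_q^*.
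\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $u$ and write $\Delta_u(x)=\Delta_v(x)+\Delta_{u-v}(x+v)$ with $v$ random. Applying \eqref{E:t1} to the triples $(x,y,v)$ and $(x+v,y+v,u-v)$, we get $\Pr_{x,y}[\Delta_u(x)\ne\Delta_u(y)]\le2\eta$. So $\Delta_u$ takes some value $g(u)$ on a set of density at least $1-2\eta$. As $6\eta<1$, the identity for $\Delta_{u+v}$ shows that $g$ is additive. By averaging, there is an $x$ such that $f(x+u)=f(x)+g(u)$ for a proportion at least $1-2\eta$ of all $u$. The image of $g$ is then a subgroup with more than $q^n/2$ elements, so $g$ is bijective.

(ii) We may assume $q\ge3$. Fix $\lambda\ne0$ and let $G=\{u:g(\lambda u)\in\F_qg(u)\}$. For each $u$, at least half of all $x$ satisfy both $\Delta_u(x)=g(u)$ and $\Delta_{\lambda u}(x)=g(\lambda u)$. By \eqref{E:t2}, $G$ has density at least $1-2\eta$.

Choose $u\in G\setminus\{0\}$ and write $g(\lambda u)=\sigma(\lambda)g(u)$. If $v,u+v\in G$ and $g(v)\notin\F_qg(u)$, then comparing coefficients in $g(\lambda(u+v))=g(\lambda u)+g(\lambda v)$ gives $g(\lambda v)=\sigma(\lambda)g(v)$. The solutions $v$ of this last equation thus form a subgroup of density at least $1-4\eta-q^{1-n}>1/2$, which must be $V$. With $\sigma(0)=0$, it follows that $\sigma$ is an automorphism of $\F_q$.
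\end{proof}

\begin{lem}\label{L:agree}
Let $m\ge2$, let $P\subset\F_q^m$, and let $\mathcal M$ be a set of lines of density $\beta>0$. If a function on $P$ is constant on $P\cap L$ for each $L\in\mathcal M$, then it is constant on $P$ outside a set of density at most $6/(\beta q)$ in $\F_q^m$.
\end{lem}

\begin{proof}
Put $t=2/(\beta q)$. If $P$ is split into two unions of fibers, then every line of $\mathcal M$ misses one of the parts. So one part is missed by a set of lines of density at least $\beta/2$, and by Lemma~\ref{L:var} that part has density at most $t$.

If some fiber has density greater than $t$, its complement in $P$ therefore has density at most $t$. Otherwise, either $P$ has density at most $t$ or some union of fibers has density in $(t,2t]$. In both cases $P$ itself has density at most $3t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:coarse} (a)]
Let $\epsilon=1-\delta_\ell(f)$ and $v=y-x$. We verify \eqref{E:t1} and \eqref{E:t2}.

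If $q=2$, then \eqref{E:t2} is trivial, and $\Delta_u(x)\ne\Delta_u(y)$ only when $x+\langle u,v\rangle$ is a bad plane. This has probability at most $\epsilon$.

Let $q\ge3$. The probability in \eqref{E:t2} is at most $\epsilon$. Fix $t\in\F_q\setminus\{0,1\}$, and condition first on $u,v$ being linearly independent. Consider the four sides of the parallelogram $x,x+u,y+u,y$, together with the line through $x+t^{-1}u$ and $x+(1-t)^{-1}v$, which contains $y+u$. Each of these five lines is uniformly distributed. Suppose that all are good. The plane spanned by the images of the two sides through $x$ contains two points of the image of the fifth line. It therefore contains $f(y+u)$, and hence the images of all four sides. So $\Delta_u(x)\ne\Delta_u(y)$ with conditional probability at most $5\epsilon$.

If instead $u\ne0$ and $v\in\langle u\rangle$, compare both $\Delta_u(x)$ and $\Delta_u(y)$ with $\Delta_u(z)$ for a random $z\notin x+\langle u\rangle$. This gives the bound $10\epsilon$. The case $u=0$ is trivial. As $\epsilon\le1/K$, Lemma~\ref{L:BLR} applies.
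\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:coarse} (b)]
Call a plane \emph{rich} if a proportion at least $K/(2q)$ of its lines are good, and \emph{poor} otherwise. By Lemma~\ref{L:var}, the poor planes have density at most $4/K$. A rich plane $\Pi$ has at least $Kq/2$ good lines, so by Lemma~\ref{L:bad}(i) their images lie in a plane $\Pi'$. By Lemma~\ref{L:var} applied within $\Pi$, these lines cover all but a proportion at most $2/K$ of $\Pi$. Thus
\begin{equation}\label{E:rich}
|f(\Pi)\cap\Pi'|\ge(1-2/K)q^2.
\end{equation}
We show that $\Pi\mapsto\Pi'$ usually preserves parallelism.

{\bf Step 1}. Given a set of directions of density $\tau$, let $N$ count those to which a random plane is parallel. Then $N$ has mean $\nu=(q+1)\tau$. Since ${\rm GL}(n,\F_q)$ is $2$-transitive on directions,
\begin{equation}\label{E:dir}
\E N^2\le\nu+\nu^2.
\end{equation}
Apply this to the set of directions $s$ for which more than half of the planes parallel to $s$ are poor. By the Cauchy--Schwarz inequality,
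\[
\nu^2/4\le\bigl(\E[N1_{\text{poor}}]\bigr)^2\le4(\nu+\nu^2)/K.
\]
So $\nu\le1$, and this set has density at most $1/q$.

Call $s$ \emph{regular} if it is outside this set and a proportion at least $K/(2q)$ of its cosets are good lines. The latter condition holds on a set of directions of density at least $K/(2q)$. So the regular directions have density at least $K/(4q)$.

{\bf Step 2}. Let $s$ be regular. The points and lines of $V/s$ are the lines and planes of $V$ parallel to $s$. Two good cosets of $s$ in a rich plane have coplanar and disjoint images, which are therefore parallel. Apply Lemma~\ref{L:agree} in $V/s$, taking for $P$ the good cosets and for $\mathcal M$ the rich planes. We obtain a direction $s^*$ such that the cosets of $s$ mapped onto cosets of $s^*$ have density at least $K/(2q)-12/q\ge K/(4q)$ in $V/s$.

Say that a plane parallel to $s$ \emph{detects} $s$ if it contains such a coset. By Lemma~\ref{L:var}, a proportion at most $4/K$ of the planes parallel to $s$ fail to detect it.

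{\bf Step 3}. Let $N$ now count the regular directions to which a random plane is parallel, and let $N'$ count those among them that it fails to detect. Then $\nu=\E N\ge K/4$ and $\E N'\le4\nu/K$. Call a plane \emph{typical} if it is rich, $N\ge\nu/2$ and $N'\le\nu/8$. By \eqref{E:dir} and the inequalities of Chebyshev and Markov, the typical planes have density $1-O(1/K)$.

Two parallel typical planes $\Pi_1,\Pi_2$ detect at least $\nu/4\ge2$ common directions, say $s$ and $t$. We have $s^*\ne t^*$, because the images of two intersecting lines have exactly one common point. So $\Pi_1'$ and $\Pi_2'$ are both cosets of $s^*+t^*$. We can therefore assign to each $2$-dimensional subspace $U$ a $2$-dimensional subspace $U^*$ such that $\Pi'$ is a coset of $U^*$ for every typical coset $\Pi$ of $U$. By \eqref{E:rich}, for independent random $x,u,v$,
\begin{equation}\label{E:star}
\Pr\bigl[\dim\langle u,v\rangle=2\text{ and }\Delta_u(x)\in\langle u,v\rangle^*\bigr]=1-O(1/K).
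\end{equation}

{\bf Step 4}. Fix $\lambda\ne0$ and let $x,y,u,v,w$ be independent and random. By \eqref{E:star}, with probability $1-O(1/K)$ we have
\[
\Delta_u(x),\ \Delta_u(y),\ \Delta_{\lambda u}(x)\in\langle u,v\rangle^*\cap\langle u,w\rangle^*
\quad\text{and}\quad\Delta_w(x)\in\langle u,w\rangle^*.
\]
Given $x,u,v$, the vector $\Delta_w(x)$ is uniform in $V$, so it lies in $\langle u,v\rangle^*$ with probability $q^{2-n}\le1/K$. Hence, with probability $1-O(1/K)$, the two subspaces are distinct, and $\Delta_u(x)$, $\Delta_u(y)$, $\Delta_{\lambda u}(x)$ are nonzero and proportional. This proves \eqref{E:t2}.

Applying the same conclusion to the triples $(x,x+v,u)$ and $(x,x+u,v)$, we find that, with probability $1-O(1/K)$,
\[
\Delta_u(x+v)-\Delta_u(x)=\Delta_v(x+u)-\Delta_v(x)\in\F_q\Delta_u(x)\cap\F_q\Delta_v(x).
\]
The vectors $\Delta_u(x)$ and $\Delta_v(x)$ are independent and uniform, so this intersection is $\{0\}$ with probability $1-O(1/K)$. This proves \eqref{E:t1}, and Lemma~\ref{L:BLR} applies.
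\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:coarse} (c)]
Let $\delta=\delta_1(f)$, so that $\delta^3q\ge K^3$. For a direction $s$, let $P_s$ be the union of the good cosets of $s$, and let $\rho_s$ be its density. The average of $\rho_s$ is $\delta$. For $u\in V$, let $\mathcal M_u$ be the set of lines $L$ such that both $L$ and $L+u$ are good, and let $m(u)$ be its density. Call $u\ne0$ \emph{usable} if $\rho_{\langle u\rangle}\ge\delta/2$ and $m(u)\ge\delta^2/2$.

{\bf Step 1}. \emph{Every vector is a sum of four usable vectors.}

The number $m(u)$ is the average, over the $q+1$ directions $s$, of the density of $P_s\cap(P_s-u)$. This density has mean $\rho_s^2$ and depends only on $u$ modulo $s$. So for random $u$ the $q+1$ densities are pairwise independent. Hence $m(u)$ has mean $\bar m\ge\delta^2$ and variance at most $\bar m/q$.

It follows that at most $4q/\delta^2$ vectors satisfy $m(u)<\delta^2/2$, and $0$ is not among them. So at most $12/\delta^2\le12\delta q/K^3$ directions contain $q/3$ or more such vectors. On the other hand, at least $\delta q/2$ directions have $\rho_s\ge\delta/2$. Thus there are two directions each containing more than $q/2$ usable vectors. Every vector in either direction is a sum of two usable vectors, and the claim follows.

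{\bf Step 2}. \emph{If $u$ is usable, then $\Delta_u$ is constant outside a set of density at most $32/K^3$.}

Let $s=\langle u\rangle$ and let $\mathcal M$ consist of the lines of $\mathcal M_u$ not parallel to $s$. It has density at least $\delta^2/4$. If $L\in\mathcal M$ and $x,y$ are distinct points of $L\cap P_s$, then all sides of the parallelogram $x,x+u,y+u,y$ are good, so $\Delta_u(x)=\Delta_u(y)$. By Lemma~\ref{L:agree}, $\Delta_u$ takes a constant value $c$ on a set $Q$ of density at least $\delta/2-24/(\delta^2q)\ge\delta/4$.

By Lemma~\ref{L:var}, the lines missing $Q$ have density at most $4/(\delta q)\le\delta^2/8$. So the lines of $\mathcal M$ that meet $Q$ have density at least $\delta^2/8$. For each such line $L$, the lines $f(L+u)$ and $f(L)+c$ are parallel and have a common point, so they are equal. Hence $\Delta_u(z)=c$ whenever $z$ lies on two such lines. As $1/(q+1)\le\delta^2/16$, Lemma~\ref{L:var} shows that the remaining points have density at most $32/(\delta^2q)\le32/K^3$.

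{\bf Step 3}. By Steps 1 and 2, every $\Delta_u$ is constant outside a set of density at most $128/K^3$. So \eqref{E:t1} holds. Let $g$ and $b$ be as in Lemma~\ref{L:BLR}(i).

By Lemma~\ref{L:var} and Chebyshev's inequality, the lines on which $f$ and $g+b$ agree in at most $q/2$ points have density at most $1/q$. For any other good line $L$, the sets $f(L)$ and $g(L)+b$ are cosets of additive subgroups of order $q$ with more than $q/2$ common points, so they are equal. Therefore $g$ maps at least $\delta q-1>\sqrt q+1$ directions onto directions.

After linear changes of coordinates on both sides, $g$ preserves each of the two axes and the diagonal. Then $g(x_1,x_2)=(\phi(x_1),\phi(x_2))$ for an additive bijection $\phi$ of $\F_q$. The image of $\langle(1,\lambda)\rangle$ is a direction if and only if there is $\lambda'\in\F_q$ with $\phi(\lambda a)=\lambda'\phi(a)$ for all $a$. The elements $\lambda$ with this property form a subfield of $\F_q$. It has more than $\sqrt q$ elements, so it is $\F_q$. Thus $g+b$ is semi-affine, and $d(f)\le q^2/100$.
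\end{proof}

\noindent{\bf Remark}. The plane is a true exception to Theorem~\ref{T:stab}(ii). Let $q>4$ be a square, and let $\phi$ be an $\F_{\sqrt q}$-linear bijection of $\F_q$ that is not semilinear over $\F_q$. Then $f(x,y)=(\phi(x),\phi(y))$ is additive but not semi-affine, so $d(f)\ge q^2/2$. All lines with slope in $\F_{\sqrt q}\cup\{\infty\}$ are good, so $\delta_1(f)\ge q^{-1/2}$. We do not know whether $q^{-1/3}$ can be replaced by $q^{-1/2}$ in Theorem~\ref{T:stab}(iii).

\section*{Acknowledgment}

Several ideas in Sections 2 -- 4 come from \cite[Section 8]{CHM}: that a parallel class cannot have exactly one bad member, the reduction to coordinatewise permutations, and the normalization of $f$ on intersecting hyperplanes. Lemma~\ref{L:bad}(ii) for $k=1$ is contained in \cite[Lemma 8.3]{CHM}. Induction by patching together many hyperplanes is also the method of \cite{BKSSZ}.

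\end{document}
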